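\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem*{question}{Open Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quartic homoclinic tangencies for H\'enon maps]{Existence of quartic homoclinic tangencies for H\'enon maps and the maximal order of tangencies in generic families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the H\'enon family has horseshoes with quartic homoclinic tangencies, although it has two parameters and such a tangency imposes three conditions.
They accumulate on every generically unfolding quadratic tangency with Jacobian different from $\pm1$.
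More generally, if a generic $k$-parameter family of surface diffeomorphisms has a homoclinic tangency, then the maximal order of homoclinic tangencies associated with its basic sets is exactly $k+1$.
This determines the orders which the H\'enon family has stably, and settles the stable form of a question of Kiriki and Soma.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $\{f_z\}$ be a $k$-parameter family of diffeomorphisms of a surface.
A homoclinic tangency of order $n$ associated with a saddle periodic orbit imposes $n$ conditions on $z$.
Here the orders $1$, $2$, $3$ mean quadratic, cubic and quartic.
So one expects to meet only the orders $n\leq k$.
Gonchenko, Shilnikov and Turaev \cite{GST1,GST2} obtained all orders by perturbing a quadratic tangency, but their construction spends one more parameter on each order.
On the other hand, Newhouse \cite{N} showed that this count fails for $k=0$ when the periodic orbit is replaced by a horseshoe, since quadratic tangencies can then survive every small perturbation.
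In this paper, we find the correct count for every $k$.

Our principal example is the H\'enon family \cite{He}, written as
$$
\varphi_{a,b}(x,y)=(y,\,a-bx+y^2)\qquad (b\neq 0).
$$
Kiriki and Soma \cite{KS} found generically unfolding cubic homoclinic tangencies of a fixed point of $\varphi_{a,b}$ at parameters arbitrarily near $(-2,0)$.
They asked whether the family has homoclinic tangencies of every order.
A cubic tangency uses up both parameters, and we know of no earlier example of higher order in this family.
Our first theorem gives such examples.

\begin{mtheorem}\label{main_a}
Suppose that $|b_0|\neq 0,1$ and that $\varphi_{a_0,b_0}$ has a quadratic homoclinic tangency, associated with a saddle periodic orbit, which unfolds generically with respect to $\{\varphi_{a,b}\}$.
Then any neighborhood of $(a_0,b_0)$ contains a non-empty open set $\mathcal{O}$ with the following properties.
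\begin{enumerate}[\rm (i)]
\item
For a dense set of parameters in $\mathcal{O}$, the map $\varphi_{a,b}$ has a quartic homoclinic tangency associated with a horseshoe.
\item
On every smooth regular arc in $\mathcal{O}$, for a dense set of parameters, $\varphi_{a,b}$ has a cubic homoclinic tangency associated with a horseshoe.
\end{enumerate}
\end{mtheorem}

The hypothesis holds at parameters arbitrarily near $(-2,0)$, see \cite{KLS}.
By Arai--Mischaikow \cite{AM}, it also holds for H\'enon's own Jacobian $b=-0.3$ at a value of $a$ near $-1.39242$.
Part (ii) says that no smooth path in $\mathcal{O}$ avoids cubic tangencies.

Theorem \ref{main_a} rests on the following general result, which does for tangencies of higher order what Newhouse's theorem does for quadratic ones.

\begin{mtheorem}\label{main_b}
Let $\{f_z\}$ be a $k$-parameter family of surface diffeomorphisms, $k\geq 1$.
Suppose that $f_{z_0}$ has a saddle periodic orbit whose eigenvalues $\lambda,\gamma$ satisfy $|\lambda\gamma|\neq 1$, and that this orbit has $k$ quadratic homoclinic tangencies which unfold independently.
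Then, for some $z$ arbitrarily close to $z_0$, the map $f_z$ has a homoclinic tangency of order exactly $k+1$ associated with a horseshoe.
\end{mtheorem}

The hypothesis is an open condition on the family, and the order $k+1$ cannot be improved.

\begin{mtheorem}\label{main_c}
For $k\geq 1$, every family in a residual set of $C^\infty$ $k$-parameter families of diffeomorphisms of a surface satisfies the following conditions.
\begin{enumerate}[\rm (i)]
\item
No basic set has a homoclinic tangency of order greater than $k+1$, and no periodic orbit has one of order greater than $k$.
\item
Every parameter with a homoclinic tangency associated with a basic set is a limit of parameters with a homoclinic tangency of order exactly $k+1$ associated with a horseshoe.
\end{enumerate}
Assertion {\rm (i)} also holds for $k=0$.
\end{mtheorem}

We say that a family has a property \emph{stably} if all families sufficiently close to it have the property.

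\begin{mcorollary}\label{cor_d}
The H\'enon family stably has a homoclinic tangency of order $n$ associated with a basic set if and only if $n\leq 3$.
For periodic orbits, the corresponding condition is $n\leq 2$.
\end{mcorollary}

Thus the question of Kiriki and Soma cannot be answered affirmatively by any argument that tolerates a small perturbation of the family.
We do not settle the question for the unperturbed family, since we cannot exclude an accidental tangency of higher order.
What remains is the following.

\begin{question}
Does the H\'enon family itself satisfy condition {\rm (i)} of Theorem \ref{main_c}?
\end{question}

The proof of Theorem \ref{main_b} starts from the observation in \cite{GST1,GST2} that a chain of $k+1$ quadratic tangencies produces a tangency of order $k+1$.
We let the first link of the chain start on an arbitrary unstable leaf of a horseshoe, and the last link end on an arbitrary stable leaf.
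The $k-1$ inner links use $k-1$ parameters.
On the remaining curve of parameters, each of the two outer links defines a Cantor set, and we show that these sets are thick enough to meet.
Conversely, all jets of a leaf are Lipschitz functions of its position.
Hence the choice of two leaves is worth less than two parameters, which gives the upper bound.

Cubic tangencies on the boundary of hyperbolicity were studied by Bonatti, D\'iaz and Vuillemin \cite{BDV}, and by Horita, Muniz and Sabini \cite{HMS}, where one of the two leaves is not periodic.
Palis and Yoccoz \cite{PY} pointed to tangencies of higher order as a difficulty in extending their one-parameter theory to fatter horseshoes.
Mints and Turaev \cite{MT} recently extended the density of tangencies of all orders to every dimension, and asked whether basic sets can have tangencies of high order robustly.
On surfaces, the case $k=0$ of Theorem \ref{main_c} excludes this for single diffeomorphisms, while Theorem \ref{main_b} provides it for families.
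To verify the hypothesis of Theorem \ref{main_b} for H\'enon maps, we use the mechanism of Gavrilov and Shilnikov \cite{GS}, which needs a curve of tangencies along which $\log|\lambda|/\log|\gamma|$ varies.
The existence of such curves in the complex H\'enon family is due to Dujardin \cite{D}.
We give a direct proof in the real family.

Section \ref{S_pre} collects definitions and estimates on the laminations of basic sets.
Theorem \ref{main_b} is proved in Section \ref{S_exist} and Theorem \ref{main_c} in Section \ref{S_generic}.
Section \ref{S_henon} deals with H\'enon maps, and Subsection \ref{SS_outline} outlines the proof of Theorem \ref{main_a}.

\section{Tangencies associated with basic sets}\label{S_pre}

Throughout the paper, diffeomorphisms and families are of class $C^\infty$.
Fix a surface $M$ and an open set $P\subset\mathbb{R}^k$.
Let $\mathcal{F}^k$ be the space of families $\{f_z\}_{z\in P}$ of diffeomorphisms of $M$, with the topology of $C^\infty$ convergence of $f_z^{\pm1}$ on compact subsets of $P\times M$.
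This space is separable and completely metrizable.

\subsection{Orders and unfoldings}

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set with one-dimensional stable and unstable directions.
It is a \emph{horseshoe} if it is a Cantor set.
The stable and unstable manifolds of its points are its \emph{leaves}.
A periodic saddle is \emph{dissipative} if its eigenvalues satisfy $|\lambda\gamma|<1$.

Suppose that an unstable leaf and a stable leaf of a basic set $\Lambda$ are, near a point $q=(0,0)$, the graphs of functions $u$ and $v$.
Then $q$ is a \emph{homoclinic tangency of order} $n\geq1$ \emph{associated with} $\Lambda$ if
$$
(u-v)^{(j)}(0)=0\quad(0\leq j\leq n),\qquad (u-v)^{(n+1)}(0)\neq0 .
$$
The phrase ``order greater than $n$'' includes infinite order.

If the tangency is quadratic at $z=z_0$ and $u_z,v_z$ describe the continuations of the two leaves, then the critical value $\Delta(z)$ of $u_z-v_z$ is called the \emph{splitting function}.
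Its zero set does not depend on the coordinates, and neither does $d\Delta(z_0)$ up to a non-zero factor.
The tangency \emph{unfolds generically} if $d\Delta(z_0)\neq0$.
Several quadratic tangencies \emph{unfold independently} if these differentials are linearly independent.

\subsection{Transverse regularity of laminations}\label{SS_lam}

Let $\Lambda$ be a basic set of $f_{z_0}$ and $q\in W^u(\Lambda)$.
Take coordinates $(x,y)$ centered at $q$ such that the unstable leaf through $q$ is transverse to the $y$-axis.
For a large $l$, choose $\omega_0\in\Lambda$ with $f_{z_0}^{-l}(q)\in W^u_{\mathrm{loc}}(\omega_0)$.
Let $\Omega$ be a small compact neighborhood of $\omega_0$ in $\Lambda\cap W^s_{\mathrm{loc}}(\omega_0)$, let $P_0$ be a small closed ball centered at $z_0$, and let $\rho>0$ be small.

For $\omega\in\Omega$ and $z\in P_0$, the $f_z^l$-image of the local unstable manifold of the continuation of $\omega$ passes near $q$ as the graph of a function $u_{\omega,z}:[-\rho,\rho]\to\mathbb{R}$.
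For fixed $z$, these graphs are mutually disjoint.
By the Stable Manifold Theorem with parameters \cite{HPS}, $u_{\omega,z}(x)$ is $C^\infty$ in $(z,x)$ and depends continuously, in the $C^\infty$ topology, on $\omega$ and on the family.
For stable leaves, we use the notation $v_{\omega',z}$ with $\omega'\in\Omega'$.

The next lemma is a version of the usual bounded distortion estimate.

\begin{lemma}\label{l_dist}
For each $r\geq0$, there is $C_r$ such that, for all $z\in P_0$ and distinct $\omega,\tilde\omega\in\Omega$,
$$
\Bigl\Vert \frac{d}{dx}\log|u_{\omega,z}-u_{\tilde\omega,z}|\Bigr\Vert_{C^r}\leq C_r .
$$
\end{lemma}

\begin{proof}
We first treat local unstable manifolds.
At each point $f_z^{-j}(\omega)$, take a chart of uniform size, adapted to the hyperbolic structure, whose axes are the local invariant manifolds.
Until $f_z^{-j}(\tilde\omega)$ has moved a small fixed distance $\rho_0$ away from the center, its local unstable manifold is the graph of a nowhere vanishing function $w_j$ on $[-\rho_0,\rho_0]$.
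These functions have uniformly bounded derivatives, and $|w_j'|\leq1/2$.
Stop at the first $m$ with $|w_m(0)|\geq\rho_0$, so that $|w_m|\geq\rho_0/2$.

From the $j$-th chart to the $(j-1)$-th, $f_z$ has the form $(x,y)\mapsto(E_j(x,y),\,yL_j(x,y))$ with $|L_j|$ bounded away from zero.
Hence
$$
w_{j-1}=\bigl(w_j\cdot L_j(\,\cdot\,,w_j)\bigr)\circ\phi_j,
$$
where $\phi_j$ is the inverse of $x\mapsto E_j(x,w_j(x))$.
The $\phi_j$ are uniform contractions with bounded derivatives.
So the derivatives of orders $1,\dots,r+1$ of $\phi_j\circ\dots\circ\phi_1$ decay exponentially in $j$.
It remains to differentiate
$$
\log|w_0|=\log|w_m|\circ\phi_m\circ\dots\circ\phi_1+\sum_{j=1}^m\log|L_j(\,\cdot\,,w_j)|\circ\phi_j\circ\dots\circ\phi_1 .
$$
The passage to the coordinates at $q$ is one more step of the same form, with bounded derivatives.
\end{proof}

It follows that, for suitable constants $C_r'$,
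\begin{equation}\label{e_lip}
\Vert u_{\omega,z}-u_{\tilde\omega,z}\Vert_{C^r}\leq C_r'\,|u_{\omega,z}(0)-u_{\tilde\omega,z}(0)| .
\end{equation}

Suppose now that $q$ is a quadratic tangency associated with $\Lambda$.
After shrinking $\rho$, $\Omega$, $\Omega'$ and $P_0$, each function $u_{\omega,z}-v_{\omega',z}$ has a second derivative of one fixed sign and has exactly one critical point, which is close to $0$.
Denote its critical value by $\Delta(\omega,\omega',z)$.
A difference of two minima, or of two maxima, lies between the extreme values of the difference of the functions.
So Lemma \ref{l_dist} gives
\begin{equation}\label{e_ratio}
e^{-C_0\rho}\leq\frac{\Delta(\omega,\omega',z)-\Delta(\tilde\omega,\omega',z)}{u_{\omega,z}(0)-u_{\tilde\omega,z}(0)}\leq e^{C_0\rho}.
\end{equation}
The same estimate holds in $\omega'$, with $-v$ in place of $u$.

\subsection{Thickness}

The \emph{gaps} of a Cantor set $A\subset\mathbb{R}$ are the components of $\mathbb{R}\setminus A$.
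The \emph{thickness} of $A$ is
$$
\tau(A)=\inf\frac{\mathrm{dist}(I,I')}{\min\{|I|,|I'|\}},
$$
where $I,I'$ range over pairs of distinct gaps, at least one of them bounded.
This agrees with the usual definition by bridges.
We say that $A$ and $A'$ are \emph{linked} if each has a point strictly between two points of the other.

For a horseshoe $\Lambda$, let $\tau^u(\Lambda)$ and $\tau^s(\Lambda)$ be the local thicknesses measured across its unstable and stable leaves.
We use two standard facts, see \cite{N} and \cite[Chapter 4]{PT}.
\begin{enumerate}[(T1)]
\item
(Gap Lemma) Linked Cantor sets with $\tau(A)\tau(A')>1$ intersect.
\item
Let $\tau<\tau^u(\Lambda)$.
If $P_0$ is small enough, then every neighborhood of $\omega_0$ in $\Omega$ contains a Cantor set $K$ such that $\{u_{\omega,z}(0);\,\omega\in K\}$ has thickness greater than $\tau$ for all $z\in P_0$.
The same holds for stable leaves.
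\end{enumerate}
For (T2), one fixes a small piece of $\Lambda$, of almost optimal thickness, in the stable manifold of a point with dense forward orbit.
Its thickness is continuous in $z$, and its forward iterates and their images by the $C^1$ holonomy are almost affine copies of it.

The following is the one-parameter theorem of Newhouse and Robinson, in the form in which it is proved.
See \cite{N}, \cite{R} and \cite[Chapter 6, Appendix 4]{PT}.

\begin{theorem}\label{t_NR}
Let $\{f_s\}$ be a one-parameter family.
Suppose that a dissipative saddle periodic orbit $O$ of $f_0$ has a generically unfolding quadratic homoclinic tangency.
Then, for some $s$ arbitrarily close to $0$, $f_s$ has a horseshoe $\Lambda$ containing the continuation of $O$ such that $\tau^u(\Lambda)\tau^s(\Lambda)>1$ and $\Lambda$ has a generically unfolding quadratic homoclinic tangency.
\end{theorem}

The next lemma carries thickness from the surface to a curve of parameters.

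\begin{lemma}\label{l_thick}
Let $J$ be an interval and $K$ a Cantor set.
Let $\psi_\omega:J\to\mathbb{R}$ depend continuously on $\omega\in K$, have a zero $s_\omega$, and have all difference quotients in $[1-\delta,1+\delta]$, where $0<\delta<1$.
Suppose that, for each $s\in J$, the map $\omega\mapsto\psi_\omega(s)$ is injective and its image has thickness at least $\tau$.
Then $A=\{s_\omega;\,\omega\in K\}$ is a Cantor set with
$$
\tau(A)\geq\frac{(1-\delta)\tau}{1+\delta+2\delta\tau}.
$$
\end{lemma}

\begin{proof}
The order of the values $\psi_\omega(s)$ does not depend on $s$.
So, for each $s$, the map $s_\omega\mapsto-\psi_\omega(s)$ is an increasing homeomorphism from $A$ onto a Cantor set of thickness at least $\tau$.
Let $I,I'$ be gaps of $A$ at distance $\ell$, and take for $s$ the endpoint of $I$ facing $I'$.
The map sends $s$ to $0$ and multiplies each distance from $s$ by a factor in $[1-\delta,1+\delta]$.
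Hence the corresponding gaps $\hat I,\hat I'$ of the image satisfy
$$
\mathrm{dist}(\hat I,\hat I')\leq(1+\delta)\ell,\qquad|\hat I|\geq(1-\delta)|I|,\qquad|\hat I'|\geq(1-\delta)|I'|-2\delta\ell .
$$
Thus $(1+\delta)\ell\geq\tau\bigl((1-\delta)\min\{|I|,|I'|\}-2\delta\ell\bigr)$, which is the assertion.
\end{proof}

\section{Existence of tangencies of order $k+1$}\label{S_exist}

\subsection{Gonchenko--Shilnikov--Turaev's rescaling with Lipschitz parameters}\label{SS_GST}

Let $p$ be a point of a dissipative saddle periodic orbit of $f_{z_0}$.
Let $F=F_z$ be an iterate of $f_z$ fixing the continuation of $p$, with eigenvalues $\lambda=\lambda_z$ and $\gamma=\gamma_z$, where $|\lambda|<1<|\gamma|$.

We use the following normal form, see \cite{GST2} or \cite[Subsection 2.1]{KS}.
For any given $r$, there are $z$-dependent $C^r$ coordinates near $p$ in which $W^s_{\mathrm{loc}}=\{y=0\}$ and $W^u_{\mathrm{loc}}=\{x=0\}$, with this property.
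For large $m$, the orbit segments $(x_m,y_m)=F^m(x_0,y_0)$ which stay in the chart are given by
\begin{equation}\label{e_cross}
x_m=\lambda^m\bigl(x_0+\xi_m(x_0,y_m)\bigr),\qquad y_0=\gamma^{-m}\bigl(y_m+\eta_m(x_0,y_m)\bigr).
\end{equation}
Here $(x_0,y_m)$ ranges over a fixed square, and $\xi_m,\eta_m$ tend to zero in the $C^r$ norm with respect to the variables and the parameters.
All points of $W^s_{\mathrm{loc}}$ and $W^u_{\mathrm{loc}}$ chosen below are taken well inside this range.

Our constructions lose only finitely many derivatives, so we fix a large $r$ and do not keep track of it.
A \emph{Lipschitz family} of functions or curves is a Lipschitz map from a compact convex set into the space of $C^r$ functions or curves.

\begin{definition}
Let $B\subset\mathbb{R}^{n+1}$ be a closed ball centered at $0$, and let $W$ be a compact convex subset of a Euclidean space.
A Lipschitz family of functions $g_{\mu,w}(t)$, $(\mu,w)\in B\times W$, defined near $t=0$, is \emph{standard of order} $n$ if
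$$
g_{\mu,w}(t)=\mu_0+\mu_1t+\dots+\mu_nt^n+d(\mu,w)\,t^{n+1}+O(t^{n+2}),\qquad d(\mu,w)\neq0 .
$$
A Lipschitz map $\Phi(\mu,w)$ is \emph{$\delta$-small} if $|\Phi|\leq\delta$ and its Lipschitz constant with respect to $w$ is at most $\delta$.
\end{definition}

The rescaling in the next lemma is that of \cite[Lemma 5]{GST2}.
What we need in addition is that the data may be merely Lipschitz in the parameters, and that the solution has a small Lipschitz constant.

\begin{lemma}\label{l_raise}
Let $n\geq1$, let $\zeta=(\mu,\nu,w)$ range over $B\times[-\nu_*,\nu_*]\times W$, and let $z=z(\zeta)$ be a Lipschitz map with values near $z_0$.
Suppose that the following are given.
\begin{enumerate}[\rm (i)]
\item
A Lipschitz family of regular curves $c_\zeta(t)=(x(t),y(t))$ such that $y(t)$ is standard of order $n$, with $(\nu,w)$ as the remaining parameters.
\item
A Lipschitz function $y_*(\zeta)$ and a Lipschitz family of functions $G_\zeta(x,y)$ defined near $(0,y_*)$, such that at $(0,y_*)$
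$$
G=\nu,\qquad\partial_yG=0,\qquad\partial_xG\neq0,\qquad\partial_y^2G\neq0 .
$$
\end{enumerate}
Then, for any $\delta>0$, there exist an integer $m$, a ball $B'\subset\mathbb{R}^{n+2}$ centered at $0$ and a $\delta$-small map $\Phi:B'\times W\to B\times[-\nu_*,\nu_*]$ with the following property.
For $\zeta=(\Phi(\mu',w),w)$ and $t$ near $0$, the curves $F^m\circ c_\zeta$ lie within $\delta$ of $(0,y_*)$, and the functions $G_\zeta\circ F^m\circ c_\zeta$ form a standard family of order $n+1$ with parameters $(\mu',w)$.
\end{lemma}

\begin{proof}
Since $y'(0)=\mu_1$, we can shrink $B$ so that $x_1:=x'(0)\neq0$.
Write
$$
G(x,y)=\nu+xG_1(x,y)+(y-y_*)^2G_2(y),\qquad g_1=G_1(0,y_*),\quad g_2=G_2(y_*).
$$
Let $Y(t)$ be the second coordinate of $F^m(c_\zeta(t))$, and let $g=G\circ F^m\circ c_\zeta$.
By (\ref{e_cross}),
\begin{align}
y(t)&=\gamma^{-m}\bigl(Y+\eta_m(x(t),Y)\bigr),\label{e_y}\\
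g(t)&=\nu+\lambda^mH_m(x(t),Y)+(Y-y_*)^2G_2(Y),\label{e_g}
\end{align}
where $H_m(x,y)=(x+\xi_m)\,G_1(\lambda^m(x+\xi_m),y)$.
The $H_m$ form uniformly bounded and uniformly Lipschitz families, and $\partial_xH_m\to G_1(0,y)$.
We will treat $\mu$, $\nu$ and the $(n+1)$-jet of $Y$ as unknowns.

Define real functions $\varepsilon,\kappa$ of $\zeta$ by
\begin{equation}\label{e_scale}
\kappa=\gamma^md\,\varepsilon^{n+1},\qquad g_2\kappa^2=-\lambda^mg_1x_1\varepsilon,\qquad\varepsilon\neq0 .
\end{equation}
These equations prescribe the odd power $\varepsilon^{2n+1}$, so they have a unique solution whatever the signs are.
Up to bounded factors, $|\varepsilon|$, $|\kappa|$ and $|\lambda^m/\kappa|$ are the $\frac{m}{2n+1}$-th powers of
$$
|\lambda\gamma^{-2}|,\qquad|\lambda^{n+1}\gamma^{-1}|,\qquad|\lambda^n\gamma|
$$
respectively.
The saddle is dissipative, so there is $\chi<1$ such that $\varepsilon$, $\kappa$, $\lambda^m/\kappa$, $\lambda^m$ and $\gamma^{-m}$ are $O(\chi^m)$.
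Their logarithms have Lipschitz constants $O(m)$, so their own Lipschitz constants are $O(m\chi^m)$.

Put
$$
t=\varepsilon T,\qquad Y=y_*+\kappa Z(T),\qquad Z(T)=Z_0+Z_1T+Z_2T^2+\cdots .
$$
We let the $Z_j$ range over a fixed bounded set.
In this proof, $o(1)$ denotes a quantity which tends to zero uniformly as $m\to\infty$, together with its first derivatives in the $Z_j$, and whose Lipschitz constant in $\zeta$ is $O(m)$.
For a function of $T$, this refers to its Taylor coefficients at $T=0$ up to order $n+2$.
We write $[\,\cdot\,]_j$ for the coefficient of $T^j$.

By the mean value formula and (\ref{e_scale}), the relations (\ref{e_y}) and (\ref{e_g}) become
\begin{align}
y(\varepsilon T)&=\gamma^{-m}\bigl(y_*+\eta_m(x(\varepsilon T),y_*)\bigr)+d\,\varepsilon^{n+1}Z(T)(1+o(1)),\label{e_y2}\\
g(\varepsilon T)-g(0)&=g_2\kappa^2\bigl(Z(T)^2-Z_0^2-T+o(1)\bigr).\label{e_g2}
\end{align}
In (\ref{e_g2}), the variation of $\lambda^mH_m$ in its first argument is $\lambda^mg_1x_1\varepsilon(T+o(1))$, which gives the term $-T$.
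Its variation in the second argument is $O(\lambda^m\kappa)$, which is negligible because $\lambda^m/\kappa\to0$.

We require that (\ref{e_y2}) hold up to order $n+1$ and that $g$ have the $(n+1)$-jet $\sum_j\mu_j'\,t^j$.
These conditions split into two systems.
The first is
\begin{equation}\label{e_sys1}
Z_{n+1}=1+o(1),\qquad[Z^2-T]_j+o(1)=\frac{\mu_j'\varepsilon^j}{g_2\kappa^2}\quad(1\leq j\leq n+1).
\end{equation}
The second is
\begin{equation}\label{e_sys2}
\begin{split}
\mu_j&=\gamma^{-m}b_j+d\,\varepsilon^{n+1-j}(Z_j+o(1))\qquad(0\leq j\leq n),\\
\nu&=\mu_0'-\lambda^mH_m(x(0),y_*+\kappa Z_0)-\kappa^2Z_0^2\,G_2(y_*+\kappa Z_0).
\end{split}
\end{equation}
Here $b_j$ is the coefficient of $t^j$ in $y_*+\eta_m(x(t),y_*)$.
It is bounded and has a bounded Lipschitz constant.

The limit of (\ref{e_sys1}) for $\mu'=0$ is the system $Z_{n+1}=1$, $[Z^2-T]_j=0$ $(1\leq j\leq n+1)$.
It is solved by the Taylor coefficients $Z_j^*$ of
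$$
Z^*(T)=\pm(N+T)^{1/2},\qquad N^{n+\frac12}=\Bigl|\binom{1/2}{n+1}\Bigr|,
$$
where the sign is that of the binomial coefficient.
This solution is non-degenerate.
Indeed, a vector in the kernel of the linearized system is a polynomial $\dot Z$ of degree at most $n$ such that $Z^*\dot Z$ is constant modulo $T^{n+2}$.
So $\dot Z$ is a multiple of $(N+T)^{-1/2}$ modulo $T^{n+2}$.
The coefficient of $T^{n+1}$ in the latter function is not zero, and hence $\dot Z=0$.

For each large $m$, choose $B'$ so small that $|\mu'|\leq\chi^m$ and that the right-hand sides in the second part of (\ref{e_sys1}) are $o(1)$.
By the contraction principle, (\ref{e_sys1}) has a solution $(Z_0,\dots,Z_{n+1})$ which tends to $(Z_0^*,\dots,Z_{n+1}^*)$.
It is Lipschitz in $(\zeta,\mu')$, with constant $O(m)$ in $\zeta$.
Substituting it into (\ref{e_sys2}), we get an equation
$$
(\mu,\nu)=\Psi(\mu,\nu,w,\mu'),
$$
where $\Psi=O(\chi^m)$ and $\Psi$ has Lipschitz constant $O(m\chi^m)$ in $(\mu,\nu,w)$.
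Its fixed point $\Phi(\mu',w)$ is $\delta$-small when $m$ is large.
The relation (\ref{e_y}) determines $Y$ uniquely, so the jet we have found is that of the actual function $Y(t)$.

It remains to check the next coefficient of $g$.
The coefficient of $T^{n+2}$ on the left of (\ref{e_y2}) is $O(\varepsilon^{n+2})$.
On the right, $Z_{n+2}$ enters linearly with the factor $d\varepsilon^{n+1}(1+o(1))$, and all other terms tend to zero after division by $\varepsilon^{n+1}$.
Hence $Z_{n+2}\to0$.
Since $[(Z^*)^2]_{n+2}=0$, it follows that $[Z^2]_{n+2}\to-2Z_0^*Z_{n+2}^*\neq0$.
By (\ref{e_g2}), $g$ is standard of order $n+1$.
\end{proof}

\subsection{Tangencies associated with thick horseshoes}

\begin{proof}[Proof of Theorem \ref{main_b}]
Replacing the family by its inverse if necessary, we may assume that the periodic orbit $O$ is dissipative.
Fix $p\in O$ and the coordinates of Subsection \ref{SS_GST}.

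\smallskip
\noindent\emph{Step 1. The inner links and the horseshoe.}
For $1\leq i\leq k-1$, choose $N_i$ such that $f_{z_0}^{N_i}$ sends a point of $W^u_{\mathrm{loc}}(p)$ on the orbit of the $i$-th tangency into $W^s_{\mathrm{loc}}(p)$.
Near that point, let $G^i$ be the second coordinate of $f_z^{N_i}$.
The critical value $\nu_i(z)$ of $G^i(0,\cdot)$ is a splitting function, and $\partial_xG^i\neq0$ at the critical point.
By independence, we have coordinates
$$
z=(\nu_1,\dots,\nu_{k-1},s)
$$
near $z_0$, and the $k$-th tangency unfolds generically along the $s$-axis.

Apply Theorem \ref{t_NR} to the $s$-axis and move the origin to the resulting parameter.
We obtain a horseshoe $\Lambda\supset O$ with $\tau^u(\Lambda)\tau^s(\Lambda)>1$ and a quadratic tangency associated with it.
Use the notation of Subsection \ref{SS_lam} at this tangency, and scale $s$ so that $\partial_s\Delta(\omega_0,\omega_0',0)=1$.

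Choose $\tau_1<\tau^u(\Lambda)$ and $\tau_2<\tau^s(\Lambda)$ with $\tau_1\tau_2>1$.
Choose $\delta>0$ so small that the bounds in Lemma \ref{l_thick} for $\tau_1$ and $\tau_2$ still have product greater than $1$.
Take $\rho,\Omega,\Omega',P_0$ so small that $|\partial_s\Delta-1|<\delta/2$ everywhere.
Let $J$ be a compact interval of the $s$-axis centered at $0$ and contained in $\mathrm{Int}\,P_0$.
By (T2) and (\ref{e_ratio}), these choices can be made so that there are Cantor sets $K\subset\mathrm{Int}\,\Omega$ and $K'\subset\mathrm{Int}\,\Omega'$ with the following properties.
\begin{enumerate}[(a)]
\item
For $z\in P_0$, the sets $\Delta(K,\omega',z)$ $(\omega'\in\Omega')$ have thickness at least $\tau_1$, and the sets $\Delta(\omega,K',z)$ $(\omega\in\Omega)$ have thickness at least $\tau_2$.
\item
For $(\omega,\omega')$ near $K\times K'$, the function $\Delta(\omega,\omega',\cdot)$ has a zero $s(\omega,\omega')$ in $\mathrm{Int}\,J$.
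\end{enumerate}

The function $s(\omega,\omega')$ is continuous and strictly monotone in each variable.
Choose $\omega_*\in K$ and $\omega_*'\in K'$ which are accumulated from both sides by $K$ and $K'$ respectively.
Then $s(K,\omega_*')$ and $s(\omega_*,K')$ are linked, since both accumulate on $s(\omega_*,\omega_*')$ from both sides.
Linking is an open condition, and $W^u(O)$, $W^s(O)$ are dense among the leaves of $\Lambda$.
So we can choose $\omega_p\in\Omega\cap W^u(O)$ near $\omega_*$ and $\omega_p'\in\Omega'\cap W^s(O)$ near $\omega_*'$ such that
\begin{equation}\label{e_link}
s(K,\omega_p')\ \text{ and }\ s(\omega_p,K')\ \text{ are linked.}
\end{equation}
Set $\alpha_\omega(z)=\Delta(\omega,\omega_p',z)$ and $\beta_{\omega'}(z)=\Delta(\omega_p,\omega',z)$.

\smallskip
\noindent\emph{Step 2. Interpolation of the laminations.}
For $\omega\in K$, write
$$
u_{\omega,z}(x)=v_{\omega_p',z}(x)+\alpha_\omega(z)+V(x-X),
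$$
where $X$ is the critical point and $V$ is a function on a fixed small interval with $V(0)=V'(0)=0$.
By (\ref{e_lip}), (\ref{e_ratio}) and the smooth dependence on $z$, the pair $(X,V)$ is a Lipschitz function of the point $(\alpha_\omega(z),z)$.
Whitney's extension operator \cite[Chapter VI]{St}, which is a convex combination of values by a partition of unity, extends it to a Lipschitz function of $(\nu_0,z)\in\mathbb{R}\times P_0$.
The extension still satisfies $V(0)=V'(0)=0$ and $V''(0)\neq0$.
We obtain a Lipschitz family of curves
$$
U_{\nu_0,z}:\quad y=v_{\omega_p',z}(x)+\nu_0+V(x-X).
$$
In the same way, the stable leaves indexed by $K'$ extend to a Lipschitz family
$$
S_{\nu_k,z}:\quad y=u_{\omega_p,z}(x)-\nu_k-\hat V(x-\hat X).
$$
By construction, $U_{\nu_0,z}$ is an arc of an unstable leaf of the continuation of $\Lambda$ whenever $\nu_0=\alpha_\omega(z)$ for some $\omega\in K$.
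Likewise $S_{\nu_k,z}$ is an arc of a stable leaf whenever $\nu_k=\beta_{\omega'}(z)$ for some $\omega'\in K'$.

For the moment, we regard $\nu_0,\nu_1,\dots,\nu_k$ as independent parameters near $0$, and let $s$ range over $J$.
Choose $N_k$ such that the graph of $u_{\omega_p,z}$ lies in $f_z^{N_k}(W^u_{\mathrm{loc}}(p))$, and set
$$
G^k=\bigl(y-u_{\omega_p,z}(x)+\nu_k+\hat V(x-\hat X)\bigr)\circ f_z^{N_k}.
$$
The zero set of $G^k$ is the $f_z^{-N_k}$-image of $S_{\nu_k,z}$.
Each $G^i$, $1\leq i\leq k$, satisfies condition (ii) of Lemma \ref{l_raise} with $\nu=\nu_i$.

\smallskip
\noindent\emph{Step 3. The chain of tangencies.}
Choose $N_0$ such that $f_z^{N_0}$ maps the graph of $v_{\omega_p',z}$ into $W^s_{\mathrm{loc}}(p)$.
Parametrize $U_{\nu_0,z}$ by $x=X+t_0+t$, and let $c(t)$ be its $f_z^{N_0}$-image.
For small $\nu_0$ and $t_0$, the second coordinate of $c(t)$ has the form
$$
h(t)\bigl(\nu_0+V(t_0+t)\bigr),
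$$
where $h$ is a nowhere vanishing Lipschitz family.
Its $1$-jet at $t=0$ is $\mu_0+\mu_1t$ if and only if
$$
\nu_0+V(t_0)=\frac{\mu_0}{h(0)},\qquad V'(t_0)=\frac{\mu_1}{h(0)}-\frac{\mu_0h'(0)}{h(0)^2}.
$$
Since $V(t_0)=O(t_0^2)$ and $V'(t_0)=V''(0)t_0+O(t_0^2)$, the contraction principle solves these equations for $(\nu_0,t_0)$ when $\mu$ is small.
The solution is $O(|\mu|)$, and its Lipschitz constant in $(\nu_1,\dots,\nu_k,s)$ is $O(|\mu|)$.
Thus, after the substitution of an arbitrarily small map $\nu_0=\Phi_0(\mu,\nu_1,\dots,\nu_k,s)$, the second coordinate of $c$ is standard of order $1$.

Now apply Lemma \ref{l_raise} successively for $i=1,\dots,k$, with
$$
n=i,\qquad G=G^i,\qquad\nu=\nu_i,\qquad w=(\nu_{i+1},\dots,\nu_k,s).
$$
For $i<k$, the curve used in the next step is $f_z^{N_i}\circ F^m\circ c$.
Its second coordinate is $G^i\circ F^m\circ c$, which is standard of order $i+1$.

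After the $i$-th step, $(\nu_0,\dots,\nu_i)$ is a Lipschitz function $\Phi_i(\mu',w)$.
Suppose that $\Phi_{i-1}$ is $\delta_1$-small and has total Lipschitz constant $L$, and that the map given by Lemma \ref{l_raise} is $\delta_2$-small.
Then $\Phi_i$ is $(\delta_1+(2L+1)\delta_2)$-small.
Since $\delta_2$ is chosen after $L$, we can make $\Phi_k$ as small as we like.

Put $\mu'=0$ in the last step.
We obtain functions $\nu_0(s),\dots,\nu_k(s)$ on $J$, with arbitrarily small norms and Lipschitz constants, which have the following property.
For every $s\in J$ and $z(s)=(\nu_1(s),\dots,\nu_{k-1}(s),s)$,
\begin{equation}\label{e_tan}
\begin{split}
&\text{an $f_{z(s)}$-iterate of }U_{\nu_0(s),z(s)}\text{ has a tangency}\\
&\text{of order exactly }k+1\text{ with }S_{\nu_k(s),z(s)} .
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 4. Return to the horseshoe.}
Consider the functions
$$
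\psi_\omega(s)=\alpha_\omega(z(s))-\nu_0(s)\quad(\omega\in K),\qquad\psi'_{\omega'}(s)=\beta_{\omega'}(z(s))-\nu_k(s)\quad(\omega'\in K').
$$
If $\Phi_k$ is small enough, their difference quotients lie in $[1-\delta,1+\delta]$, and their zeros are uniformly close to $s(\omega,\omega_p')$ and $s(\omega_p,\omega')$.
Let $A$ and $A'$ be the sets of zeros of the first and the second collection.
They are linked by (\ref{e_link}).
By (a) and Lemma \ref{l_thick}, $\tau(A)\tau(A')>1$.
So (T1) gives a point $s\in A\cap A'$.

For this $s$, both curves in (\ref{e_tan}) are arcs of leaves of the continuation of $\Lambda$.
The parameter $z(s)$ is as close to $z_0$ as we wish, and the proof is complete.
\end{proof}

\section{Maximal order of tangencies in generic families}\label{S_generic}

\begin{proof}[Proof of Theorem \ref{main_c}]
(i) Let $R$ range over a countable collection of compact subsets of $M$ containing an isolating neighborhood of every basic set of every diffeomorphism.
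Finite unions of closed discs from a countable basis will do.
For $m\geq1$, let $E(R,m)$ be the set of $(f,z,q)\in\mathcal{F}^k\times P\times M$ satisfying the following conditions.
\begin{itemize}
\item
The maximal $f_z$-invariant subset of $R$ is a basic set $\Lambda\subset\mathrm{Int}\,R$.
\item
$q\notin R$, and $f_z^j(q)\in R$ for all $|j|\geq m$.
\item
The leaves of $\Lambda$ through $q$ have a tangency of order greater than $k+1$ at $q$.
\end{itemize}
A tangency associated with $\Lambda$ does not belong to $\Lambda$, so its orbit leaves any isolating neighborhood.
Hence every family violating the first assertion of (i) lies in the projection of some $E(R,m)$.
By separability, it suffices to show that each point $(f^0,z_0,q_0)$ of $E(R,m)$ has a neighborhood in $E(R,m)$ whose projection to $\mathcal{F}^k$ is nowhere dense.

Take coordinates centered at $q_0$ in which the common tangent is horizontal.
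Choose a closed disc $D$ centered at $q_0$, a closed ball $P_0$ centered at $z_0$ and an open neighborhood $\mathcal{W}$ of $f^0$, all so small that $D\cap R=\emptyset$ and
$$
f_z^j(D)\cap D=\emptyset\qquad(0<|j|\leq m,\ f\in\mathcal{W},\ z\in P_0).
$$
By local maximality, we can also arrange the following, with the notation of Subsection \ref{SS_lam}.
Every $q\in D$ with $f_z^{-j}(q)\in R$ for all $j\geq m$ lies on one of the graphs $u_{\omega,z}$.
Every $q\in D$ with $f_z^{j}(q)\in R$ for all $j\geq m$ lies on one of the graphs $v_{\omega',z}$.

Let $D_0\subset\mathrm{Int}\,D$ be a smaller closed disc centered at $q_0$, and let $\mathcal{B}\subset\mathcal{W}$ be the projection of $E(R,m)\cap(\mathcal{W}\times P_0\times D_0)$.
By compactness and the continuity of the jets of leaves, $\mathcal{B}$ is closed in $\mathcal{W}$.
We show that it has empty interior.

Fix $f\in\mathcal{W}$.
For small $c\in\mathbb{R}^{k+3}$, let $H_c$ be a diffeomorphism supported in $D$, depending smoothly on $c$, such that $H_0=\mathrm{id}$ and
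$$
H_c(x,y)=(x,\,y+Q_c(x)),\qquad Q_c(x)=c_0+c_1x+\dots+c_{k+2}x^{k+2}
$$
on a fixed neighborhood of $D_0$.
Suppose that $\{H_c\circ f_z\}\in\mathcal{B}$, with a tangency $q\in D_0$ at the parameter $z$.
The orbit of $q$ visits $D$ only once.
So the germ of its stable leaf is that of a graph $v_{\omega',z}$ of the unperturbed family $f$, and the germ of its unstable leaf is that of a graph $u_{\omega,z}+Q_c$.
Thus $Q_c$ and $v_{\omega',z}-u_{\omega,z}$ have the same $(k+2)$-jet at the abscissa $x$ of $q$.

This condition determines $c$.
By (\ref{e_lip}), it expresses $c$ as a Lipschitz function on the compact set
$$
\Sigma=\bigl\{\bigl(x,z,u_{\omega,z}(0),v_{\omega',z}(0)\bigr);\ |x|\leq\rho,\ z\in P_0,\ \omega\in\Omega,\ \omega'\in\Omega'\bigr\}\subset\mathbb{R}^{k+3}.
$$
The basic set in $R$ is not an attractor, because some of its unstable leaves leave $R$.
So its stable set has zero area \cite[Theorem 4.11]{B}.
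By Lemma \ref{l_dist}, the set $\{v_{\omega',z}(0);\,\omega'\in\Omega'\}$ then has zero length for each $z$.
By Fubini's theorem, $\Sigma$ has measure zero, and so does its Lipschitz image in $\mathbb{R}^{k+3}$.
Hence there are arbitrarily small $c$ with $\{H_c\circ f_z\}\notin\mathcal{B}$.

For a periodic orbit, $\Omega$ and $\Omega'$ are single points.
We then consider tangencies of order greater than $k$ and use polynomials of degree $k+1$.
The exceptional values of $c\in\mathbb{R}^{k+2}$ lie in a Lipschitz image of a set of pairs $(x,z)\in\mathbb{R}^{k+1}$, which has measure zero.
This proves (i) for all $k\geq0$.

(ii) For a ball $B$ in a countable basis of $P$, let $\mathcal{U}_B$ be the set of families satisfying the hypothesis of Theorem \ref{main_b} at some parameter in $B$.
It is open by the Implicit Function Theorem.

Suppose that $f_z$ has a homoclinic tangency associated with a basic set for some $z\in B$.
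Periodic leaves are dense.
So small local perturbations of $f_z$ give a quadratic homoclinic tangency of a periodic orbit with $|\lambda\gamma|\neq1$.
By \cite{GST1,GST2} (see also \cite[Theorem 1]{MT}), a further small perturbation gives $k$ distinct orbits of quadratic homoclinic tangency of the same periodic orbit.
Write the resulting map as $h\circ f_z$ and compose the whole family with $h$.
Finally, small parameter-dependent translations near one point of each of the $k$ orbits make the unfoldings independent.
Thus the original family lies in $\mathrm{Cl}(\mathcal{U}_B)$.

A family in the residual set $\bigcap_B\bigl(\mathcal{U}_B\cup(\mathcal{F}^k\setminus\mathrm{Cl}(\mathcal{U}_B))\bigr)$ therefore belongs to $\mathcal{U}_B$ whenever it has a tangency at a parameter in $B$.
Theorem \ref{main_b} now gives (ii).
\end{proof}

\begin{remark}
In the proof of (i), $H_c$ does not depend on $z$.
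In the plane it can be chosen area-preserving, as the time-one map of a Hamiltonian which is cut off outside a neighborhood of $D_0$.
So (i) also holds for the family $\{h\circ\varphi_{a,b}\}$, which has Jacobian $b$, for a generic area-preserving diffeomorphism $h$ of $\mathbb{R}^2$.
\end{remark}

\section{Existence of quartic tangencies in the H\'enon family}\label{S_henon}

\subsection{Saddle periodic orbits of H\'enon maps}

The inverse of $\varphi_{a,b}$ is affinely conjugate to $\varphi_{a/b^2,1/b}$.
So we assume from now on that $0<|b|<1$, and then all saddle periodic orbits are dissipative.
For such an orbit $O$ with unstable eigenvalue $\gamma_O$, set
$$
\theta_O=\frac{\log|\gamma_O|}{\log|b|}.
$$
This is a real analytic function of $z=(a,b)$.
The product of the two eigenvalues is a power of $b$.
Hence $\theta_O$ has non-zero derivative along a curve if and only if $\log|\lambda|/\log|\gamma|$ does.

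\begin{lemma}\label{l_moduli}
Let $O_1,O_2$ be distinct saddle periodic orbits, continued over a connected open set of parameters.
Then $d\theta_{O_1}\wedge d\theta_{O_2}$ does not vanish identically.
\end{lemma}

\begin{proof}
Let $\ell$ be a common period.
Let $u,v$ be the logarithms of the absolute values of the unstable eigenvalues of $D\varphi^\ell_{a,b}$ on $O_1,O_2$, and put $\beta=\log|b|$.
Suppose that $d(u/\beta)\wedge d(v/\beta)\equiv0$, that is,
\begin{equation}\label{e_wedge}
b\beta\,(u_av_b-u_bv_a)+uv_a-vu_a=0 .
\end{equation}

We continue this identity to complex parameters.
The fixed points of $\varphi_{a,b}^\ell$ correspond to the solutions of
$$
y_{i+1}+by_{i-1}=a+y_i^2\qquad(i\in\mathbb{Z}/\ell\mathbb{Z}).
$$
The quadratic parts have no common zero except the origin, so the solutions form a finite branched cover of the $(a,b)$-plane $\mathbb{C}^2$.
For $b=0$, they are the periodic points of $y\mapsto y^2+a$, whose multipliers tend to infinity with $a$.
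Hence there is an algebraic curve $E$, not containing the line $\{b=0\}$, outside which the cover is unbranched and the two eigenvalues at each periodic point are distinct.

Continue $u,v,\beta$ along a path in $\mathbb{C}^2\setminus(E\cup\{b=0\})$ to a small neighborhood of a point $(a_1,0)\notin E$.
In this neighborhood, one eigenvalue of each orbit is holomorphic and non-zero, and the other is $b^\ell$ divided by it.
The identity (\ref{e_wedge}) is unchanged when $u$ is replaced by $\ell\beta-u$, or $v$ by $\ell\beta-v$.
So we may assume that $u$ and $v$ are holomorphic near $(a_1,0)$.
Letting $b\to0$ in a sector, we get $uv_a=vu_a$ on $\{b=0\}$.
Neither function is constant there, so $u=Cv$ for a constant $C\neq0$.
Thus the multipliers $m_1,m_2$ of two distinct cycles of $y^2+a$, taken for the $\ell$-th iterate, satisfy
$$
d\log m_1=C\,d\log m_2 .
$$

This identity holds on the normalization $\mathcal{X}$ of the irreducible affine curve which parametrizes the pair of cycles.
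The function $m_1$ is proper on $\mathcal{X}$, so it has a zero.
The identity forces $m_2$ to vanish at the same point.
There both cycles contain the critical point $0$, and hence they coincide.
A periodic point with multiplier $0$ is a simple solution of the periodic point equation.
So the two cycles coincide nearby, and hence on all of $\mathcal{X}$.
This is a contradiction.
\end{proof}

\subsection{Outline of proof of Theorem \ref{main_a}}\label{SS_outline}

To apply Theorem \ref{main_b} with $k=2$, we need two independent quadratic tangencies of one periodic orbit.
Near the given tangency there is a horseshoe with many curves of tangencies.
By Lemma \ref{l_moduli}, the function $\theta_O$ varies along one of them, for a suitable periodic orbit $O$.
Then curves of secondary tangencies cross this curve transversely, which gives the required pair.
Finally we make both tangencies persistent.
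In the resulting open set, every arc unfolds at least one of them generically, and Theorem \ref{main_b} applies with $k=1$ as well.

\subsection{Pairs of independent quadratic tangencies}

\begin{lemma}\label{l_pair}
Under the hypothesis of Theorem \ref{main_a}, there are parameters arbitrarily close to $(a_0,b_0)$ at which a saddle periodic orbit has two quadratic homoclinic tangencies unfolding independently.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t_NR} to a line through $(a_0,b_0)$ along which the given tangency unfolds generically.
We get a nearby parameter with a horseshoe $\Lambda$ and a generically unfolding quadratic tangency associated with it.
Use the notation of Subsection \ref{SS_lam} at this tangency.
All but finitely many periodic orbits of $\Lambda$ are accumulated by $\Lambda$ from both sides in their stable manifolds \cite[Appendix 2]{PT}.
Choose two such orbits $O_1,O_2$.

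By Lemma \ref{l_moduli}, the zero set of $d\theta_{O_1}\wedge d\theta_{O_2}$ is a proper analytic set.
Take a segment which crosses the curve $\Delta(\omega_0,\omega_0',\cdot)=0$ transversely and is not contained in this set.
It meets the analytic set in finitely many points, while it meets the disjoint curves $\Delta(\omega,\omega_0',\cdot)=0$ in infinitely many points.
So at some point of one of these curves, $d\theta_{O_1}$ and $d\theta_{O_2}$ are independent.
One of them, say that of $O=O_1$, is then independent of $d\Delta$.
Replace $\omega$ and $\omega_0'$ by nearby points of $W^u(O)$ and $W^s(O)$.
We obtain an arc $\Gamma$ of generically unfolding quadratic homoclinic tangencies of $O$ along which $\theta_O$ has non-zero derivative.

Use the coordinates of Subsection \ref{SS_GST} at $p\in O$, for an iterate $F$ with positive eigenvalues $\lambda,\gamma$.
Let $\varphi_z^N$ send a point $(0,y_*)$ of the orbit of tangency into $W^s_{\mathrm{loc}}(p)$, and let $G$ be its second coordinate.
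Let $\alpha(z)$ be the critical value of $G(0,\cdot)$, so that $\alpha=0$ and $d\alpha\neq0$ on $\Gamma$.
Let $g_1\neq0$ be the value of $\partial_xG$ at the critical point.

Take an arc $S\subset W^s(O)$ crossing $W^u_{\mathrm{loc}}(p)$ transversely at a point $(0,\bar y)\neq p$.
Take an arc $U\subset W^u(O)$ crossing $W^s_{\mathrm{loc}}(p)$ transversely at a point $(\bar x,0)$.
By the choice of $O$, we can choose the sign of $\bar x$ so that $g_1\bar x\bar y>0$.
By (\ref{e_cross}), $F^m(U)$ and $F^{-n}(S)$ contain graphs
$$
x=\lambda^m(\bar x+o(1)),\qquad y=\gamma^{-n}(\bar y+o(1)).
$$
Here $o(1)$ tends to zero as $m,n\to\infty$, together with its derivatives in the variables and the parameters.

Hence the height of $\varphi_z^NF^m(U)$ above $F^{-n}(S)$ is a small perturbation of $G(0,\cdot)$.
It has a non-degenerate critical point with critical value
$$
\Delta_{m,n}(z)=\alpha(z)+\lambda^m(g_1\bar x+o(1))-\gamma^{-n}(\bar y+o(1)).
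$$
On $\Gamma$, the function $\Delta_{m,n}$ has the same zeros, with the same multiplicities, as a function of the form
$$
\frac{\log\lambda}{\log\gamma}+\frac nm+O\Bigl(\frac1m\Bigr),
$$
where the error is $O(1/m)$ in the $C^1$ norm.
The first term has non-zero derivative along $\Gamma$.
So, for suitable large $m$ and $n$, the restriction of $\Delta_{m,n}$ to $\Gamma$ has a simple zero.
At this parameter, $d\alpha$ and $d\Delta_{m,n}$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_a}]
Let $O$ be the orbit given by Lemma \ref{l_pair}.
Along the curve on which its first tangency persists, the second one unfolds generically.
Apply Theorem \ref{t_NR} to this curve.
We get a parameter at which a horseshoe $\Lambda\supset O$ with $\tau^u(\Lambda)\tau^s(\Lambda)>1$ has two quadratic tangencies unfolding independently.
Let $\Delta_i(\omega,\omega',z)$, $i=1,2$, be the corresponding functions of Subsection \ref{SS_lam}.
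We may assume that $d\Delta_1$ and $d\Delta_2$ are independent for all leaves and all $z\in P_0$.

For each $i$, choose small Cantor sets $K_i,K_i'$ by (T2), whose thicknesses have product bounded away from $1$ from above.
Choose points $\omega_i\in K_i$ and $\omega_i'\in K_i'$ accumulated from both sides.
If the Cantor sets are close enough to the original leaves, the two curves $\Delta_i(\omega_i,\omega_i',\cdot)=0$ cross at a point $z_*\in\mathrm{Int}\,P_0$.

We claim that $\Delta_i(\cdot,\cdot,z)$ has a zero in $K_i\times K_i'$ for each $i$ and all $z$ in a neighborhood $\mathcal{O}$ of $z_*$.
This is Newhouse's argument.
Label the leaves by their heights at $x=0$.
Interpolate them linearly across the gaps, and by vertical translation beyond the extreme leaves.
By Lemma \ref{l_dist}, the extended function $\Delta_i$ has difference quotients close to $1$ in the first label and close to $-1$ in the second, provided that $\rho$ is small.
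So its zero set is the graph of a homeomorphism of $\mathbb{R}$ with difference quotients close to $1$.
The image of $K_i$ under this homeomorphism is linked with $K_i'$ at $z=z_*$, and hence for all nearby $z$.
The claim follows from (T1).

Now let a smooth regular arc in $\mathcal{O}$ and a point $z$ on it be given.
At $z$, the horseshoe has two independent quadratic tangencies, and at least one of them unfolds generically along the arc.
Replace its two leaves by nearby leaves of $O$.
This gives parameters on the arc, arbitrarily close to $z$, at which $O$ has a quadratic homoclinic tangency unfolding generically along the arc.
Theorem \ref{main_b} with $k=1$ gives (ii).
The same parameters satisfy the hypothesis of Lemma \ref{l_pair}.
That lemma and Theorem \ref{main_b} with $k=2$ give (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_d}]
The H\'enon family has generically unfolding quadratic and cubic homoclinic tangencies of fixed points \cite{KLS,KS}.
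These persist in all nearby families by the Implicit Function Theorem.
By Lemma \ref{l_pair}, the family also satisfies the hypothesis of Theorem \ref{main_b} with $k=2$, and this is an open condition.
So all nearby families have a quartic homoclinic tangency associated with a horseshoe.
By Theorem \ref{main_c}\,(i), there are families arbitrarily close to the H\'enon family which have no tangency of order greater than $3$ associated with a basic set, and none of order greater than $2$ associated with a periodic orbit.
\end{proof}

\end{document}
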